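\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\SCR}{\mathcal{SCR}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}

\title{A short proof of the Conley-type decomposition \\ of the strong chain recurrent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bernardi and Florio proved that the strong chain recurrent set of a continuous flow on a compact metric space is the intersection of the sets $B\cup B^\bullet$, where $B$ is strongly stable and $B^\bullet$ is its complementary. We deduce this theorem, together with their description of the points reachable by strong chains, from one elementary proposition. The proof is self-contained and needs neither Lyapunov stability nor the invariance of limit sets or of the strong chain relation. Its only dynamical input is the semigroup law, so both results remain true for discontinuous semiflows.
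\end{abstract}

\section{Introduction}

Consider a continuous flow $\phi$ on a compact metric space $(X,d)$. Conley \cite{Conley} showed that a point is chain recurrent exactly when it belongs to $A\cup A^*$ for every attractor $A$, where $A^*$ is the dual repeller. Easton \cite{Easton} considered \emph{strong} chains, in which the sum of the jumps, rather than each jump, must be small. We write $\bar\Omega(Y)$ for the set of points that can be reached from $Y\subseteq X$ with arbitrarily long flow times and arbitrarily small total jump (Definition \ref{def:chain}). The strong chain recurrent set $\SCR(\phi)$ consists of the points $x$ such that $x\in\bar\Omega(x)$.

Fathi and Pageault \cite{FP} studied this set for homeomorphisms by minimizing the total jump of a chain, and Abbondandolo, Bernardi and Cardin \cite{ABC} carried their method over to flows. The counterpart of Conley's decomposition is due to Bernardi and Florio \cite{BF}, who replaced attractors by the following sets.

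\medskip
\noindent DEFINITION. \textit{A closed subset $B$ of $X$ is called strongly stable when it has nested closed neighborhoods $U_\eta$, indexed by an interval $0<\eta<\rho$, with these properties:
\begin{itemize}
\item[$(i)$] if $0<\eta<\lambda<\rho$ and $d(x,U_\eta)<\lambda-\eta$, then $x\in U_\lambda$;
\item[$(ii)$] $B=\bigcap_{0<\eta<\rho}\omega(U_\eta)$;
\item[$(iii)$] there is a function $t:(0,\rho)\to(0,+\infty)$, bounded on compact sets, such that $\cl\big(\phi_{[t(\eta),+\infty)}(U_\eta)\big)\subseteq U_\eta$ for all $\eta$.
\end{itemize}
Its complementary is $B^\bullet:=\{x\in X:\ \omega(x)\cap B=\emptyset\}$.}

\medskip
\noindent Our purpose is to give a simpler proof of their two theorems.

\medskip
\noindent THEOREM 1. \textit{Every closed set $Y\subseteq X$ satisfies}
\[
\bar\Omega(Y)=\bigcap\{B:\ B\text{ strongly stable},\ \omega(Y)\subseteq B\}.
\]

\noindent THEOREM 2. \textit{Every continuous flow $\phi$ on a compact metric space satisfies}
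\[
\SCR(\phi)=\bigcap\{B\cup B^\bullet:\ B\text{ strongly stable}\}.
\]

Theorem 2 underlies the Lyapunov function constructed in \cite{BFW} and is presented in the recent survey \cite{BSW}. Both refer to \cite{BF} for the proof, and we know of no other one.

We work with the families $(U_\eta)$ instead of the sets $B$, and we ask only whether the flow carries $Y$ into each member of the family. This removes three parts of the original proof.
\begin{itemize}
\item[$(a)$] In \cite{BF}, the passage from $\bar\Omega(Y)\subseteq U_\eta$ to $\bar\Omega(Y)\subseteq\omega(U_\eta)$ rests on the identity $\omega(\bar\Omega(Y))=\bar\Omega(Y)$, which comes from a study of the strong chain relation \cite[Proposition 3.1, Lemmas 3.8--3.10]{BF}. We look instead at the next-to-last point of a chain. It lies in $U_\eta$ and is followed by a long piece of orbit, so the endpoint is close to $\phi_{[T,+\infty)}(U_\eta)$ with $T$ large.
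\item[$(b)$] In \cite[Example 4.3]{BF}, a set $B$ is prescribed, and the check of $(ii)$ relies on the invariance of limit sets. We use $(ii)$ to define $B$.
\item[$(c)$] In \cite{BF}, Theorem 2 goes through the Lyapunov stability of strongly stable sets \cite[Lemma 4.1, Remark 4.1]{BF}. We only need that an orbit which accumulates at a point of $B$ enters each $U_\eta$.
\end{itemize}
Nothing that remains uses the continuity or the invertibility of $\phi$. That invertibility can be dropped was already noted in \cite{BFW}.

The ingredients we keep are not new. The induction along a chain in Proposition \ref{prop} is the one in \cite[Theorem 4.1]{BF}. The function $u$ in the same proposition is the barrier of Fathi and Pageault; see \cite[Lemma 2.4]{ABC} for flows and \cite{AW} for general relations. Its sublevel sets are the sets $\bar\Omega(Y,\eta,T)$ of \cite{BF}. Starting from a trapping region and the orbits that enter it is the point of view of Hurley \cite{Hurley} for ordinary chain recurrence. No result of these papers is assumed below.

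Section \ref{sec:prel} fixes the notation and Section \ref{sec:chains} proves the proposition. Section \ref{sec:dec} derives the two theorems and ends with a one-dimensional example.

\section{Preliminaries}\label{sec:prel}

From now on, $(X,d)$ is a metric space and $\phi$ is a \emph{semiflow}: a family of maps $\phi_t:X\to X$, $t\ge0$, with $\phi_0=\mathrm{id}$ and $\phi_{t+s}=\phi_t\circ\phi_s$. No continuity is required. We write $\cl$ and $\inter$ for closure and interior, and we agree that $\inf\emptyset=+\infty$.

\begin{definition}{\em ($\omega$-limit set)}\\
For $Y\subseteq X$, put $\phi_{[T,+\infty)}(Y):=\bigcup_{t\ge T}\phi_t(Y)$ and
\[
\omega(Y):=\bigcap_{T\ge0}\cl\big(\phi_{[T,+\infty)}(Y)\big).
\]
\end{definition}

\noindent This set is closed, increases with $Y$, and satisfies $\omega(\phi_\tau(Y))=\omega(Y)$ for $\tau\ge0$. If $X$ is compact, then $\omega(x)\neq\emptyset$ for every point $x$, by the finite intersection property.

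\begin{definition}\label{def:chain}{\em (Strong chain recurrence)}\\
A $T$-chain from $Y\subseteq X$ to $z\in X$ consists of $n\ge1$ pairs $(x_1,t_1),\dots,(x_n,t_n)$ in $X\times[T,+\infty)$, with $x_1\in Y$, and of the endpoint $x_{n+1}:=z$. Its jumps are the numbers
\[
\delta_i:=d(\phi_{t_i}(x_i),x_{i+1}),\qquad i=1,\dots,n,
\]
and its cost is $\delta_1+\dots+\delta_n$. It is a strong $(\varepsilon,T)$-chain if its cost is less than $\varepsilon$.

The set $\bar\Omega(Y)$ consists of the points $z$ that admit a strong $(\varepsilon,T)$-chain from $Y$ to $z$ for all $\varepsilon,T>0$. Finally, $\SCR(\phi):=\{x\in X:\ x\in\bar\Omega(x)\}$.
\end{definition}

\section{Strong chains and trapping families in metric spaces}\label{sec:chains}

\begin{definition}{\em (Trapping family)}\\
A trapping family is a family $(U_\eta)_{0<\eta<\rho}$ of closed sets satisfying conditions $(i)$ and $(iii)$ of the Introduction. Its core is the closed set $B:=\bigcap_\eta\omega(U_\eta)$. The family captures $Y\subseteq X$ if for every $\eta$ there is $\tau\ge0$ with $\phi_\tau(Y)\subseteq U_\eta$.
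\end{definition}

\noindent Condition $(i)$ gives $U_\eta\subseteq\inter U_\lambda$ for $\eta<\lambda$, and $(iii)$ gives $\omega(U_\eta)\subseteq U_\eta$. So the family is nested and
\begin{equation}\label{eq:core}
B\subseteq U_{\eta/2}\subseteq\inter U_\eta\qquad\text{for all }\eta.
\end{equation}
Hence \emph{the strongly stable sets are exactly the cores of trapping families.}

\begin{proposition}\label{prop}
For every $Y\subseteq X$, the set $\bar\Omega(Y)$ is the intersection of the cores of the trapping families that capture $Y$.
\end{proposition}

\begin{proof}
$(\subseteq)$ Let $z\in\bar\Omega(Y)$ and take a trapping family that captures $Y$. Fix $\eta\in(0,\rho)$ and choose $\tau$ with $\phi_\tau(Y)\subseteq U_{\eta/2}$. Let $0<\varepsilon<\eta/2$ and $T\ge\sup\{t(\lambda):\ \eta/2\le\lambda\le\eta\}$.

Take a strong $(\varepsilon,T+\tau)$-chain from $Y$ to $z$ and replace its first pair $(x_1,t_1)$ by $(\phi_\tau(x_1),t_1-\tau)$. The jumps do not change, so we get a strong $(\varepsilon,T)$-chain from $U_{\eta/2}$ to $z$, still written $(x_i,t_i)_{i=1,\dots,n}$. Its cost is less than $\eta/2$, so there is a subdivision
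\[
\eta/2=\lambda_1<\dots<\lambda_{n+1}=\eta\qquad\text{with}\qquad\lambda_{i+1}-\lambda_i>\delta_i.
\]
By $(iii)$ and then $(i)$,
\[
x_i\in U_{\lambda_i}\ \Longrightarrow\ \phi_{t_i}(x_i)\in U_{\lambda_i}\ \Longrightarrow\ x_{i+1}\in U_{\lambda_{i+1}}.
\]
Thus $x_n\in U_{\lambda_n}\subseteq U_\eta$, and therefore
\[
d\big(z,\phi_{[T,+\infty)}(U_\eta)\big)\le d\big(z,\phi_{t_n}(x_n)\big)<\varepsilon.
\]
This holds for all small $\varepsilon$ and all large $T$, so $z\in\omega(U_\eta)$. As $\eta$ was arbitrary, $z$ is in the core.

\smallskip
$(\supseteq)$ Let $z\notin\bar\Omega(Y)$. Then there is $T>0$ such that the function
\[
u(x):=\inf\{\text{costs of the $T$-chains from $Y$ to $x$}\}
\]
satisfies $u(z)>0$. For $x,x'\in X$, $y\in Y$ and $t\ge T$ we have
\[
u(x')\le u(x)+d(x,x'),\qquad u(\phi_t(x))\le u(x),\qquad u(\phi_T(y))=0.
\]
For the first relation, move the endpoint of a chain from $x$ to $x'$. For the second, append the pair $(x,t)$ to a chain ending at $x$. For the third, use the single pair $(y,T)$.

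Put $U_\eta:=\{u\le\eta\}$ for $0<\eta<1$. By the first relation these sets are closed and satisfy $(i)$. By the second they satisfy $(iii)$ with $t(\eta)=T$. By the third they capture $Y$. Since $z\notin U_\eta$ for small $\eta$, \eqref{eq:core} shows that $z$ is not in the core of this family.
\end{proof}

\section{Strongly stable sets and the decomposition}\label{sec:dec}

It remains to express capture in terms of the core. The next two statements contain Theorems 1 and 2.

\begin{theorem}\label{thm1}
If $\phi$ is a semiflow on a compact metric space $X$, then every $Y\subseteq X$ satisfies
\[
\bar\Omega(Y)=\bigcap\{B:\ B\text{ strongly stable},\ \omega(Y)\subseteq B\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop}, it suffices to show that a trapping family with core $B$ captures $Y$ if and only if $\omega(Y)\subseteq B$. If $\phi_\tau(Y)\subseteq U_\eta$, then $\omega(Y)=\omega(\phi_\tau(Y))\subseteq\omega(U_\eta)$; so capture implies $\omega(Y)\subseteq B$. Conversely, let $\omega(Y)\subseteq B$ and fix $\eta$. The compact sets $\cl(\phi_{[\tau,+\infty)}(Y))\setminus\inter U_\eta$ decrease with $\tau$ and have empty intersection by \eqref{eq:core}. One of them is therefore empty, which gives $\phi_\tau(Y)\subseteq U_\eta$.
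\end{proof}

\begin{theorem}\label{thm2}
If $\phi$ is a semiflow on a compact metric space $X$, then
\[
\SCR(\phi)=\bigcap\{B\cup B^\bullet:\ B\text{ strongly stable}\}.
\]
\end{theorem}

\begin{proof}
A trapping family with core $B$ captures a point $x$ if and only if $x\notin B^\bullet$. Indeed, capture gives $\emptyset\ne\omega(x)\subseteq B$, as above. Conversely, if $\omega(x)$ meets $B$, then it meets each open set $\inter U_\eta$ by \eqref{eq:core}, and so does the forward orbit of $x$.

By Proposition \ref{prop}, $x\in\bar\Omega(x)$ therefore holds if and only if $x\in B$ for every strongly stable $B$ with $x\notin B^\bullet$. This is the stated equality.
\end{proof}

\begin{remark}
Compactness entered the last proof only through $\omega(x)\ne\emptyset$, and a point with empty $\omega$-limit lies in every $B^\bullet$. On an arbitrary metric space we thus obtain
\[
\bigcap\{B\cup B^\bullet:\ B\text{ strongly stable}\}=\SCR(\phi)\cup\{x\in X:\ \omega(x)=\emptyset\}.
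\]
\end{remark}

We end with a semiflow to which both theorems apply, although the identity $\omega(\bar\Omega(Y))=\bar\Omega(Y)$ used in the original proof fails for it.

\begin{example}
Let $X=[0,1]\cup\{2\}$ with the Euclidean distance. For $t>0$, set $\phi_t(x)=e^{-t}x$ if $0<x\le1$, and $\phi_t(0)=\phi_t(2)=2$. The sets $[0,\eta]\cup\{2\}$, $0<\eta<1$, form a trapping family with core $B_1=\{0,2\}$. The constant family $\{2\}$, $0<\eta<1$, is a trapping family with core $B_2=\{2\}$. Since $B_1^\bullet=\emptyset$, $B_2^\bullet=(0,1]$ and the point $2$ is fixed, Theorem \ref{thm2} gives
\[
\SCR(\phi)=(B_1\cup B_1^\bullet)\cap(B_2\cup B_2^\bullet)=\{2\}.
\]
A chain starting at $1$ can jump from $e^{-t}$ to $0$ and then flow to $2$. Together with Theorem \ref{thm1}, this gives $\bar\Omega(1)=\{0,2\}$, whereas $\omega(\bar\Omega(1))=\{2\}$.
\end{example}

\begin{thebibliography}{9}

\bibitem{ABC} A. Abbondandolo, O. Bernardi and F. Cardin. Chain recurrence, chain transitivity, Lyapunov functions and rigidity of Lagrangian submanifolds of optical hypersurfaces. \emph{J. Dynam. Differential Equations} 30 (2018), 287--308. arXiv:1510.04491.

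\bibitem{AW} E. Akin and J. Wiseman. Chain recurrence for general spaces. arXiv:1707.09601, 2017.

\bibitem{BF} O. Bernardi and A. Florio. A Conley-type decomposition of the strong chain recurrent set. \emph{Ergodic Theory Dynam. Systems} 39 (2019), 1261--1274. Statements are numbered as in arXiv:1705.00431.

\bibitem{BFW} O. Bernardi, A. Florio and J. Wiseman. A Conley-type Lyapunov function for the strong chain recurrent set. \emph{Topology Appl.} 307 (2022), 107768. arXiv:2011.09830.

\bibitem{BSW} O. Bernardi, M. Sensi and J. Wiseman. Recurrent sets and Lyapunov functions: from topological dynamics to weak KAM theory. arXiv:2611.27887, 2026.

\bibitem{Conley} C. Conley. \emph{Isolated Invariant Sets and the Morse Index}. CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

\bibitem{Easton} R. Easton. Chain transitivity and the domain of influence of an invariant set. In \emph{The Structure of Attractors in Dynamical Systems}, Lecture Notes in Mathematics 668, Springer, 1978, 95--102.

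\bibitem{FP} A. Fathi and P. Pageault. Aubry--Mather theory for homeomorphisms. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1187--1207.

\bibitem{Hurley} M. Hurley. Chain recurrence, semiflows, and gradients. \emph{J. Dynam. Differential Equations} 7 (1995), 437--456.

\end{thebibliography}

\end{document}
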